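\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}\,}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ind}{\mathrm{Ind}\,}

\title{$A_2$-Planar Algebras of Index at most Nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the $A_2$-$C^{\ast}$-planar algebras of index at most nine, with no assumption of flatness or finite depth.
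Below index nine there are two infinite series and six exceptional algebras, exactly three of which are not flat.
At index nine they correspond bijectively to certain crossed modules over closed subgroups of $SU(3)$. The flat ones are the algebras of invariant tensors of these subgroups, and there is a continuum of others.
Above index nine the only flat algebra is the algebra of webs.
\end{abstract}

\section{Introduction}

A planar algebra in the sense of Jones carries an action of the Temperley-Lieb diagrams, which describe the representation theory of quantum $SU(2)$. In the $A_2$-planar algebras of Evans and Pugh \cite{EP} these diagrams are replaced by Kuperberg's trivalent webs for $SU(3)$ \cite{Ku}. Such an algebra has one real parameter $\delta$, the value of a digon. A closed loop has value $\alpha=\delta^2-1$, and we call $\alpha^2$ the index. Index nine, where $\delta=2$, takes the place of index four in the $SU(2)$ theory.

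The main theorem of Evans and Pugh \cite[Theorem 6.4]{EP} constructs a flat $A_2$-$C^{\ast}$-planar algebra from a finite $SU(3)$ $\mathcal{ADE}$ graph with a cell system whose connection is flat. All these algebras have index less than nine. The theorem does not say whether there are others, either without flatness, or at index nine where the graphs can be infinite.

Our aim is to replace this construction by a classification. The main result is Theorem \ref{thm:main}, which determines every $A_2$-$C^{\ast}$-planar algebra of index at most nine, and every flat one of any index. Below index nine there is one algebra for each graph $\mathcal{A}^{(n)}$, one for each $\mathcal{D}^{(n)}$ with $3 \mid n$, and two for each of $\mathcal{E}^{(8)}$, $\mathcal{E}_1^{(12)}$, $\mathcal{E}^{(24)}$. In each exceptional pair exactly one member is flat. At index nine the complete invariant is a closed subgroup $H \subset SU(3)$ together with a crossed module over $H$. The algebra is flat precisely when the crossed module has central image, and a continuum of non-flat algebras occurs. Above index nine flatness leaves only the planar $A_2$-Temperley-Lieb algebra $PTL$. We do not classify the non-flat algebras of index greater than nine.

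\section{Preliminaries}

\subsection{Background on the classification problem}

In the $SU(2)$ setting the standard invariants of index less than four follow the $ADE$ pattern. Those of index four come from closed subgroups of $SU(2)$, with some cohomological twisting \cite{Po,IK}. Our theorem is the $SU(3)$ counterpart of these two results.

Much is known about flat algebras below index nine. Evans and Kawahigashi proved flatness for the $\mathcal{A}$ and $\mathcal{D}$ graphs \cite{EK}. Cell systems were computed in \cite{EPcells}, and their relation to module categories is developed in \cite{CE}. Kawahigashi showed that $\alpha$-induced connections are flat exactly when the underlying $Q$-system is commutative \cite{Ka}, and the commutative $Q$-systems for $SU(3)_k$ are known \cite{Ga}. A general theory of planar algebras in which strings pass over discs is given in \cite{HPT}. To remove flatness we work in the Drinfeld centre, and use the description by Davydov, Nikshych and Ostrik of \'etale algebras in a product of braided categories \cite{DNO}.

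At index nine the categories need not be finite and these methods do not apply. We use instead the duality of Neshveyev and Yamashita between tensor functors and Yetter-Drinfeld algebras \cite{NY}. For a finite group, Davydov showed that such algebras are induced from twisted group algebras of normal subgroups of subgroups \cite{Da}, and our crossed modules are modelled on his data. For a Lie group the new difficulty is that the algebra might be supported on conjugacy classes of positive dimension. Most of Section \ref{sec:nine} is spent on excluding this. The argument repeatedly replaces an almost central element by one of lower frequency. It is patterned on the commutator arguments in the classical theorems of Jordan and Bieberbach, with Berezin's coherent states in place of group elements.

\subsection{$A_2$-planar algebras as tensor functors}

An \textbf{$A_2$-$C^{\ast}$-planar algebra} $P$ \cite[Section 4]{EP} consists of finite dimensional spaces $P_{\sigma}^{a}$. Here $a \in \mathbb{Z}_3$ is a colour, and $\sigma$ is a sign string in which the numbers of $+$ and $-$ agree mod 3. These spaces carry an action of planar tangles made from oriented strings, trivalent sources and sinks, and internal discs. The colour of a region changes by one across each string. Tangles are taken modulo Kuperberg's relations: a loop is $\alpha \neq 0$, a digon is $\delta$ times a string, and a square is the sum of its two resolutions. One requires $P_{\varnothing}^a=\bC$, and an involution, compatible with reflection, for which the trace is positive definite. Isomorphisms preserve tangles, colours and the involution.

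Positivity gives $\alpha,\delta>0$, so $\delta>1$. Write $\delta=q+q^{-1}$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$. If $\delta<2$ then $\delta=2\cos(\pi/n)$ for an integer $n \geq 4$, as in \cite{We}. Indeed, let $n$ be least with $[n]\leq 0$. The Hecke symmetrizer on $n-2$ strings is a projection of trace $[n-1][n]/[2]$, which forces $[n]=0$.

Let $\cC$ be the category of webs, divided by its null vectors and completed under direct sums and subobjects. By \cite{Ku,El} it is the modular category $SU(3)_k$, $k=n-3$, if $\delta=2\cos(\pi/n)$. It is $\Rep SU(3)$ if $\delta=2$, and $\Rep SU_q(3)$ with $q>1$ if $\delta>2$. We write $X$ for the single string, $X_{\sigma}$ for the word in $X,\overline{X}$ given by $\sigma$, and $c$ for the braiding. The category $\cC$ is graded by a degree in $\mathbb{Z}_3$, with $\deg X=1$.

\begin{Def}
A \textbf{coloured quotient} of $\cC$ is a $C^{\ast}$-tensor category $\cM$ with a unitary tensor functor $F:\cC \to \cM$, such that every object is a summand of some $F(V)$, and $\End_{\cM}(\one)$ is spanned by three minimal projections $p_a$, $a \in \mathbb{Z}_3$, satisfying $\id_X \otimes p_{a+1} = p_a \otimes \id_X$.
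\end{Def}

We usually omit $F$ from the notation, and write $\one_a$ for the summand of $\one$ cut out by $p_a$. With $\omega=e^{2\pi i/3}$, the colours are encoded by the unitary $u=\sum_a \omega^a p_a$, which satisfies
\begin{equation} \label{eqn:u}
u^3=1, \qquad \id_X \otimes u = \omega \, u \otimes \id_X .
\end{equation}

\begin{Lemma} \label{Lemma:dictionary}
An $A_2$-$C^{\ast}$-planar algebra is determined by a coloured quotient, unique up to unitary equivalence, with $P_{\sigma}^a=p_a\Hom_{\cM}(X_{\sigma},\one)$. If $\delta \leq 2$ then every coloured quotient arises in this way, $F$ preserves dimensions, and the left and right traces agree.
\end{Lemma}
\emph{Proof:}
Drawing discs as rectangles turns $P$ into a category, whose completion is $\cM$, and tangles without discs define $F$. This is the usual passage between planar algebras and pivotal categories \cite{Gh}. To reverse it one needs rotation by $2\pi$ to act trivially. This, and the remaining assertions, follow once the cups and caps are standard solutions of the conjugate equations for $X_a=\one_a \otimes X$ \cite{LR}. Both loops have value $\alpha$, so it is enough to show $d(X_a) \geq \alpha$, where $d$ is the intrinsic dimension.

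Let $W=(X \otimes \overline{X})^{\otimes r}$. The map $T \mapsto p_a \otimes T$ on $\End_{\cC}(W)$ preserves the trace, so it is injective. By the Cauchy-Schwarz inequality,
$$d(X_a)^{4r} \geq \dim \End_{\cM}(\one_a \otimes W) \geq \dim \End_{\cC}(W) \geq \alpha^{4r} \Big/ \sum_{V \subset W} d(V)^2,$$
where the sum is over the distinct simple summands of $W$. For $\delta \leq 2$ this sum grows at most polynomially in $r$. Hence $d(X_a) \geq \alpha$.
\hfill $\Box$

\begin{Lemma} \label{Lemma:polar}
Two $A_2$-$C^{\ast}$-planar algebras which are isomorphic when the involutions are ignored are isomorphic.
\end{Lemma}
\emph{Proof:}
Let $\theta$ preserve tangles and colours. Its Hilbert space adjoint is $\theta^{\dagger}(x)=\theta^{-1}(x^{\ast})^{\ast}$, which also preserves them. Thus every tangle intertwines a tensor power of the positive operator $\theta^{\dagger}\theta$ with $\theta^{\dagger}\theta$, and the same holds for $(\theta^{\dagger}\theta)^{-1/2}$. So $\theta(\theta^{\dagger}\theta)^{-1/2}$ preserves tangles and colours. It is unitary, and therefore preserves the involution.
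\hfill $\Box$

\subsection{Flatness}

Flatness means that strings can be pulled over internal discs. This changes the colour around the disc, so we phrase it as follows.

\begin{Def}
We call $P$ \textbf{flat} if for each $x \in \Hom_{\cM}(V,\one)$ there is $\beta(x) \in \Hom_{\cM}(V,\one)$ with
\begin{equation} \label{eqn:flat}
\id_X \otimes x = (\beta(x) \otimes \id_X) \, c_{X,V}.
\end{equation}
\end{Def}

Pulling three strings over $x$ and joining them at a trivalent vertex shows that $\beta^3=\id$. So $\beta$ identifies the three spaces $P_{\sigma}^a$. With this identification, which is implicit in \cite{EP}, we recover the definition given there.

The following is a variant of the rigidity theorem of Pinzari and Roberts for braided extensions \cite{PR}.

\begin{Prop} \label{Prop:above}
If $\delta>2$ and $P$ is flat then $P=PTL$, the algebra spanned by webs.
\end{Prop}
\emph{Proof:}
Let $V \neq \one$ be simple in $\cC$, and let $x \in \Hom_{\cM}(V,\one)$. We must show $x=0$. If $\deg V \neq 0$ this follows from the colouring. Otherwise $V$ is a summand of some $X^{\otimes 3r}$, and $\beta^3=\id$ gives $\id_V \otimes x=(x \otimes \id_V)c_{V,V}$. Join the output to the second input around the right. On the left we obtain $x$ rotated by $2\pi$, which is $x$. On the right we obtain $x$ times the twist $q^{\pm\langle \lambda,\lambda+2\rho\rangle}$ of $V$, where $\lambda \neq 0$ is its highest weight. Since $q>1$, we get $x=0$.
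\hfill $\Box$

\section{$A_2$-planar algebras below index nine} \label{sec:below}

\subsection{\'Etale algebras}

In this section $\cC=SU(3)_k$. Its invertible objects are $\one,J,J^2$. If $\lambda$ is simple and not invertible then $\lambda \otimes X$ is reducible, so $\lambda \otimes \overline{\lambda}$ contains the adjoint object $(1,1)$. This object generates the degree zero part $\cC_0$. Thus a fusion subcategory which is not pointed contains $\cC_0$. If $3 \mid k$, the only simple object fixed by $J$ is $f=(k/3,k/3)$. Its dimension is $[k/3+1]^3/[2]$, which exceeds 3 for $k \geq 6$.

An algebra in a braided fusion category is \'etale if it is commutative and separable, and connected if it contains $\one$ once. We write $\cC_Q$ and $\cC_Q^{\mathrm{loc}}$ for the modules and local modules over $Q$. We use two classification results.

\begin{Thm}[{\cite[Section 2.2, Table 2.1]{Ga}}] \label{thm:Gannon}
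Up to isomorphism the connected \'etale algebras in $SU(3)_k$ are $\one$, the algebra $Q_D=\one \oplus J \oplus J^2$ when $3 \mid k$, and one exceptional algebra $Q_E$ at each of the levels $k=5,9,21$. The algebras $Q_E$ come from the conformal embeddings into $SU(6)_1$, $(E_6)_1$, $(E_7)_1$, so that $\cC_{Q_E}^{\mathrm{loc}}$ is pointed. They lie in $\cC_0$ and contain non-invertible simple objects.
\end{Thm}

\begin{Thm}[{\cite[Theorem 3.6]{DNO}}] \label{thm:DNO}
A connected \'etale algebra $L$ in $\cC \boxtimes \cC^{\mathrm{rev}}$ is given by connected \'etale algebras $Q_1,Q_2$ in $\cC$, fusion subcategories $\mathcal{F}_i \subset \cC_{Q_i}^{\mathrm{loc}}$, and a braided equivalence $\phi:\mathcal{F}_1 \to \mathcal{F}_2$. As an object,
$$L=\bigoplus_{x \in \mathrm{Irr}\,\mathcal{F}_1} x \boxtimes \overline{\phi(x)},$$
and $d(L)=d(Q_1)d(Q_2)\dim \mathcal{F}_1$.
\end{Thm}

The simple local $Q_D$-modules are the free modules on the simple objects $\lambda \neq f$ of $\cC_0$, and three modules with underlying object $f$.

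We identify the Drinfeld centre $\cZ(\cC)$ with $\cC \boxtimes \cC^{\mathrm{rev}}$ so that $\lambda \boxtimes \one$ has half-braiding $c_{X,\lambda}$. Given a coloured quotient, let $R$ be the right adjoint of $F$ and put $L=R(\one)$. Rigidity gives natural isomorphisms
$$\Hom_{\cC}(V,W \otimes L) \cong \Hom_{\cM}(V,W) \cong \Hom_{\cC}(V,L \otimes W),$$
and these define a half-braiding $e_W:W \otimes L \to L \otimes W$. The tensor product of morphisms into $\one$ makes $L$ a commutative algebra in $\cZ(\cC)$. The category $\cM$ is recovered, as a tensor category, as the category of $L$-modules in $\cC$. In particular $L$ is separable. This is the construction of \cite[Proposition 5.1]{BN}, except that here $\Hom_{\cC}(\one,L)=\End_{\cM}(\one)$ is three dimensional. By Lemma \ref{Lemma:polar}, the pair $(L,u)$ determines $P$.

By (\ref{eqn:u}), the powers of $u$ span three different objects of $\cZ(\cC)$ with underlying object $\one$. They therefore form a subalgebra
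$$S=\bigoplus_{j \in \mathbb{Z}_3} J^j \boxtimes J^{-j} \subset L .$$
Since $S$ accounts for all of $\Hom_{\cC}(\one,L)$, the algebra $L$ is connected in $\cZ(\cC)$, and
\begin{equation} \label{eqn:nodiag}
\lambda \boxtimes \overline{\lambda} \not\subset L \quad \textrm{for every non-invertible simple } \lambda .
\end{equation}

Let $Q$ be one of the algebras of Theorem \ref{thm:Gannon}. It is isomorphic to a $Q$-system \cite{CGGH}. So $\cC_Q$ is a unitary fusion category in two ways, according to whether its tensor product is defined by the braiding or by its reverse. Taking $P_{\sigma}^a=\Hom_{\cC}(X_{\sigma},Q)$ for all three colours, we obtain two $A_2$-$C^{\ast}$-planar algebras $P^{+}(Q)$ and $P^{-}(Q)$. Their algebras $L$ are $(Q \boxtimes \one) \otimes S$ and $(\one \boxtimes Q) \otimes S$ respectively.

\subsection{Classification below index nine}

\begin{Prop} \label{Prop:chiral}
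Consider the simple summands $\lambda \boxtimes \mu$ of $L$. Either all the $\mu$ are invertible, or all the $\lambda$ are.
\end{Prop}
\emph{Proof:}
Suppose that neither holds, so that $k \geq 2$, and apply Theorem \ref{thm:DNO}. If both $Q_i$ are exceptional then $L \supset Q_E \boxtimes Q_E$, contradicting (\ref{eqn:nodiag}).

Suppose that exactly one is exceptional, say $Q_1$. Then $\mathcal{F}_1$ is pointed, and so is $\mathcal{F}_2$. The algebra $Q_2$ is $\one$, or else it is $Q_D$ with $k \geq 9$, in which case $d(f)>3$. Either way, invertible local $Q_2$-modules have only invertible constituents. So all the $\mu$ are invertible, contrary to assumption.

Thus $Q_1,Q_2 \in \{\one,Q_D\}$. The invertible summands of a connected \'etale algebra form a group. Since $S \subset L$, we have $J \boxtimes \one \subset L$ if and only if $\one \boxtimes J \subset L$. Hence $Q_1=Q_2$.

Let $Q_1=Q_2=\one$. Then $\mathcal{F}_1$ contains $J$ and a non-invertible simple object, hence $\cC_0$, and $\phi(J)=J$. If $3 \mid k$ then $\phi(f)$ is fixed by $J$, so $\phi(f)=f$, contradicting (\ref{eqn:nodiag}). So $3 \nmid k$ and $\mathcal{F}_1=\cC$.

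Let $Q_1=Q_2=Q_D$. If all non-trivial simple objects of $\mathcal{F}_1$ and $\mathcal{F}_2$ have underlying object $f$, then $f \boxtimes f \subset L$, again a contradiction. So one of the $\mathcal{F}_i$ contains the free module on a non-invertible $\lambda \neq f$. This forces $k \neq 3$. That subcategory then contains the free modules on all of $\cC_0$, so it is $\cC_{Q_D}^{\mathrm{loc}}$, and by equality of dimensions so is the other.

In both surviving cases $k \neq 1,3$ and $d(L)=\dim \cC$. Let $Y$ run over the simple objects of the indecomposable $\cC$-module category $\one_a \otimes \cM$. By uniqueness of the Perron-Frobenius eigenvector, $d(R(Y))=d(Y)\,d(R(\one_a))$. Hence
$$\dim \cC=\sum_{V \in \mathrm{Irr}\,\cC} d(V)\,d(\one_a \otimes V)=\sum_Y d(Y)\,d(R(Y))=d(R(\one_a))\sum_Y d(Y)^2 .$$
The last sum is at least 3, since each block $\one_a \otimes \cM \otimes \one_b$ is non-zero. As $\sum_a d(R(\one_a))=d(L)=\dim \cC$, it equals 3. So every simple object of $\cM$ has dimension one, and $\alpha=1+2\cos(2\pi/(k+3))$ is an integer. This happens only for $k=1,3$.
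\hfill $\Box$

\begin{Prop} \label{Prop:below}
Every $A_2$-$C^{\ast}$-planar algebra with $\delta<2$ is some $P^{\pm}(Q)$. The only isomorphisms among these are $P^+(Q) \cong P^-(Q)$ for $Q=\one,Q_D$. All are flat except the algebras $P^-(Q_E)$.
\end{Prop}
\emph{Proof:}
Suppose that all the $\mu$ are invertible. Then $L$ is graded by $\mu \in \{\one,J,J^2\}$, and its trivial component is a connected \'etale algebra $Q \boxtimes \one$. Multiplication by $u$ is invertible and permutes the three components cyclically. So multiplication is an isomorphism $(Q \boxtimes \one) \otimes S \to L$. It is an algebra map because $L$ is commutative, and it preserves $u$. Thus $P \cong P^+(Q)$. In the other case of Proposition \ref{Prop:chiral} we get $P \cong P^-(Q)$ in the same way. For $Q=\one,Q_D$ both descriptions apply. Apart from this, the objects $L$ are all different.

Condition (\ref{eqn:flat}) says that $e_X c_{X,L}^{-1}=\beta \otimes \id_X$ for some $\beta \in \End_{\cC}(L)$. On a summand $\lambda \boxtimes \mu$ the left hand side is $\id_{\lambda} \otimes (c_{X,\mu}c_{\mu,X})^{-1}$. So $P$ is flat if and only if each $\mu$ which occurs has scalar monodromy with $X$. This holds if $\mu$ is invertible. Conversely, it implies that $\mu \otimes \overline{\mu}$ centralizes $X$, so $\mu$ is invertible by modularity.
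\hfill $\Box$

\section{Yetter-Drinfeld algebras at index nine} \label{sec:nine}

Now let $\delta=2$ and $G=SU(3)$. The centre $\Gamma$ of $G$ is generated by the scalar matrix $\zeta=\omega 1$.

\subsection{Reduction to a subgroup}

For a compact group $H$, let $\cO(H)$ be its algebra of matrix coefficients. Let $\gamma$ be a continuous action of $H$ on a unital $C^{\ast}$-algebra, and let $A$ be the dense subalgebra of $H$-finite elements. Suppose that $A$ is an $\cO(H)$-module, with action written $\rhd$. For a finite dimensional unitary representation $(V,\pi)$ put
$$\varphi_V(b)=\sum_{i,j} e_{ij} \otimes (\pi_{ij} \rhd b) \in \End(V) \otimes A .$$
We call $A$ a (braided-commutative) \textbf{Yetter-Drinfeld algebra} if each $\varphi_V$ is a unital $\ast$-homomorphism intertwining $\gamma$ with $\Ad\,\pi \otimes \gamma$, and
\begin{equation} \label{eqn:bc}
\varphi_V(b)\,\xi=\xi\, b \qquad \textrm{for all } b \in A, \ \xi \in (V \otimes A)^H .
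\end{equation}

\begin{Thm}[{\cite[Theorem 2.1]{NY}}] \label{thm:NY}
The category of Yetter-Drinfeld algebras over $H$ is equivalent to the category of unitary tensor functors $F:\Rep H \to \cM$ such that every object of $\cM$ is a summand of some $F(V)$. The unit of $\cM$ need not be simple. Here $\Hom_{\cM}(V,W)=(\Hom(V,W) \otimes A)^H$. Tensoring a morphism on the right by $\id_U$ leaves its coefficients in $A$ unchanged, and tensoring on the left applies $\varphi_U$ to them.
\end{Thm}

For $g \in H$ let $A(g)$ be the set of $b$ such that $\varphi_V(b)=\pi(g) \otimes b$ for all $V$. Then $A(g)A(g') \subset A(gg')$, $A(g)^{\ast}=A(g^{-1})$ and $\gamma_h A(g)=A(hgh^{-1})$. Every $y \in A$ is a coefficient of some invariant $\xi$, and $(\pi(g) \otimes 1)\xi=(1 \otimes \gamma_g^{-1})\xi$. So (\ref{eqn:bc}) gives
\begin{equation} \label{eqn:comm}
b\,y=\gamma_g(y)\,b \qquad \textrm{for } b \in A(g), \ y \in A .
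\end{equation}
In particular $A(1)$ is central. So is $A^H$, by (\ref{eqn:bc}) with $V$ trivial.

By (\ref{eqn:u}), a coloured quotient of $\Rep G$ is the same as a Yetter-Drinfeld algebra $B$ over $G$ with a unitary $u \in B(\zeta)$ such that $u^3=1$ and $B^G=\bC[u]$. Each corner $p_aB$ carries an ergodic action. We will use the theorem of H{\o}egh-Krohn, Landstad and St{\o}rmer \cite{HLS}: for an ergodic action of a compact group, the invariant state is a faithful trace and each irreducible representation has finite multiplicity.

\begin{Def}
A \textbf{reduced triple} $(H,A,u)$ consists of a closed subgroup $H \subset G$ containing $\Gamma$, a Yetter-Drinfeld algebra $A$ over $H$ with $A(1)=\bC$, and a unitary $u \in A(\zeta)$ with $u^3=1$ and $A^H=\bC[u]$.
\end{Def}

\begin{Lemma} \label{Lemma:reduced}
Composition with the restriction functor $\Rep G \to \Rep H$ gives a bijection from $G$-conjugacy classes of reduced triples to equivalence classes of coloured quotients of $\Rep G$.
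\end{Lemma}
\emph{Proof:}
For any Yetter-Drinfeld algebra $A$ over $H \subset G$, let $\Ind A$ be the algebra of $G$-finite functions $b:G \to A$ with $b(gh)=\gamma_h^{-1}(b(g))$. Put $\varphi_V(b)(g)=(\Ad\,\pi(g) \otimes \id)\varphi_V(b(g))$. Evaluation at the identity identifies $(\Hom(V,W) \otimes \Ind A)^G$ with $(\Hom(V,W) \otimes A)^H$, compatibly with all operations. So $\Ind A$ is the Yetter-Drinfeld algebra of the composite functor. Also $(\Ind A)(1)=\Ind(A(1))$. If $A(1)=\bC$, this subalgebra is $\cO(G/H)$, and $A$ is recovered from the fibre over the base point of $G/H$. Thus $(\Ind A,u)$ determines the triple up to conjugacy.

Conversely, let $(B,u)$ be given. The algebra $B(1)$ is commutative, and $B(1)^G=\bC$. Hence $B(1) \cong \cO(G/H)$ for some closed subgroup $H$. This is the Yetter-Drinfeld algebra of the restriction functor. By Theorem \ref{thm:NY}, its inclusion in $B$ factors $F$ through $\Rep H$, so $B \cong \Ind A$ for some $A$. The algebra $\Ind(A(1))$ contains $\cO(G/H)$ and has the same finite multiplicities, so $A(1)=\bC$. Finally $u \in A^H$ satisfies $\varphi_X(u)=\omega \otimes u$. Functions on $G$ which vanish on $H$ act as zero on $A$, so $\zeta \in H$ and $u \in A(\zeta)$.
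\hfill $\Box$

\subsection{Traces and supports}

Fix a reduced triple. Let $\tau$ be the $H$-invariant tracial state on $A$ with $\tau(p_a)=1/3$, and let $L^2(A)$ be the corresponding Hilbert space.

\begin{Lemma} \label{Lemma:trace}
We have $(\id \otimes \tau)\varphi_V(b)=\tau(b)1$ for all $V$ and $b$. The action $\rhd$ extends to a $\ast$-representation of $C(H)$ on $L^2(A)$.
\end{Lemma}
\emph{Proof:}
It is enough to take $V$ to be a word in $X,\overline{X}$, since every representation of $H$ embeds in a direct sum of these. For an invariant element $T=\sum e_{ij} \otimes t_{ij}$ of $\End(V) \otimes A$, the right and left traces are $\sum_i t_{ii}$ and $\sum_{i,j} \varphi_{\overline{V}}(t_{ij})_{ij}$. By Lemma \ref{Lemma:dictionary}, $\tau$ takes the same value on both. These two values are $H$-invariant functionals of $T$, so they agree on all of $\End(V) \otimes A$. Taking $T=e_{ij} \otimes b$ proves the first claim.

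It follows that the matrix of operators $(\pi_{ij} \rhd \cdot\,)$ is an isometry of $V \otimes L^2(A)$. On $V \otimes A$ it has inverse $(\overline{\pi_{ji}} \rhd \cdot\,)$. So it is unitary, and $\overline{\pi_{ij}}$ acts as the adjoint of $\pi_{ij}$.
\hfill $\Box$

Each $b \in A$ thus has a \textbf{support} in $H$, the support of its spectral measure. The action $\gamma_h$ conjugates supports by $h$. If $b$ has finite support then it is a finite sum of elements of the spaces $A(g)$. If $b,b' \in A(g)$ then $b^{\ast}b'$ and $bb^{\ast}$ lie in $A(1)=\bC$. So \emph{each non-zero $A(g)$ is spanned by a unitary}.

Let $H^0$ be the identity component of $H$, and write $A(gH^0)$ for the elements supported in $gH^0$. These spaces grade $A$ by $H/H^0$. Using only representations trivial on $H^0$, the proof of (\ref{eqn:comm}) gives
\begin{equation} \label{eqn:comm2}
b\,y=\gamma_g(y)\,b \qquad \textrm{for } b \in A(gH^0), \ y \in A^{H^0}.
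\end{equation}

\subsection{A finiteness property}

Let $Z$ be the identity component of the centre of $H^0$. We will show that $A^Z$ is finite dimensional. Fix a colour $a$, put $D=p_aA^Z$, and rescale $\tau$ to be a state on $p_aA$. The action of $H$ on $D$ is ergodic. So an orthonormal basis $x_1,\ldots,x_d$ of any invariant subspace satisfies $\sum_i x_ix_i^{\ast}=d$. We attach two numbers to each irreducible subspace $V \subset D$.

For the first, take an $H$-invariant inner product on the Lie algebra $\mathfrak{h}$, with orthonormal basis $Y_j$. Let $\mathfrak{h}$ act by derivations $D_Y$, and put $\Delta=-\sum_j D_{Y_j}^2$. On $V$ this is a scalar
$$\nu(V)^2=|\lambda|^2+2\langle \lambda,\rho \rangle,$$
where $\lambda$ is any highest weight of $H^0$ in $V$. Since $Z$ acts trivially, $\lambda$ lies in the span of the roots. By Weyl's dimension formula there is a constant $C_0$ with
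\begin{equation} \label{eqn:C0}
\nu(V) \leq C_0 \dim V, \qquad \nu(V)^2-|\lambda|^2 \leq C_0\,\nu(V).
\end{equation}
Let $D_{\leq r}$ be the sum of the irreducible subspaces with $\nu \leq r$, and $D_{\leq r}^{\circ}$ the orthogonal complement of the scalars in it. These spaces are finite dimensional. By the Leibniz rule, $V^{\ast}V \subset D_{\leq 2\nu(V)}$.

For the second, put $\psi=\varphi_{X \otimes \overline{X}}$. It maps $p_aA$ unitally into $M_9 \otimes p_aA$, and it preserves the normalized traces by Lemma \ref{Lemma:trace}. Let $\nabla b=\psi(b)-1 \otimes b$, so that
$$\nabla(bb')=(\nabla b)(1 \otimes b')+\psi(b)\nabla b', \qquad \nabla(b^{\ast})=(\nabla b)^{\ast}.$$
Let $\Theta$ be the action of the class function $|\Tr\, g|^2/9$. It commutes with $H$, and
$$0 \leq \Theta \leq 1, \qquad \|\nabla b\|_2^2=2\langle (1-\Theta)b,b\rangle .$$
The ratio $\|\nabla b\|_2/\|b\|_2$ is constant on $V$, and we call it $\varepsilon(V)$. If $\nabla b=0$ then $b$ is supported in $\Gamma$, so $b \in \bC[u]$. Thus \emph{the kernel of $\nabla$ on $D$ consists of the scalars}.

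\begin{Lemma} \label{Lemma:small}
If $V \subset D$ is irreducible and $d=\dim V$ is sufficiently large, there is an irreducible $W \subset D$ orthogonal to the scalars with $\nu(W) \leq 2\nu(V)$ and $\varepsilon(W) \leq d^{-1/10}$.
\end{Lemma}
\emph{Proof:}
Let $x_i$ be an orthonormal basis of $V$ and put $y_{ij}=x_i^{\ast}x_j$. Then $\sum \|y_{ij}\|_2^2=d^2$ and $\sum |\tau(y_{ij})|^2=d$. For an irreducible representation $U$ of $G$ with character $\chi_U$, the trace property gives
$$\sum_{i,j}\langle \chi_U \rhd y_{ij},y_{ij}\rangle=(\Tr \otimes \tau)(TT^{\ast}) \geq 0, \qquad T=\sum_j \varphi_U(x_j)(1 \otimes x_j^{\ast}).$$
For the trivial representation the value is $d^2$. The function $(|\Tr\, g|^2/9)^r$ is a non-negative combination of irreducible characters. The coefficient of the trivial one is its integral over $G$. This is at least $\kappa r^{-4}$ for a constant $\kappa>0$, as one sees by integrating over the ball of radius $r^{-1/2}$ about the identity.

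Let $t$ be the largest eigenvalue of $\Theta$ on $D_{\leq 2\nu(V)}^{\circ}$. Then
$$\kappa r^{-4}d^2 \leq \sum_{i,j}\langle \Theta^r y_{ij},y_{ij}\rangle \leq d+t^rd^2 .$$
Take $r=\lfloor (\kappa d/2)^{1/4} \rfloor$. Then $t^r \geq 1/d$, so $2(1-t) \leq 2(\log d)/r \leq d^{-1/5}$ for large $d$. Any irreducible subspace $W$ of this eigenspace will do.
\hfill $\Box$

The next lemma lowers $\nu$ by as large a factor as we please, while raising $\varepsilon$ by only a fixed factor.

\begin{Lemma} \label{Lemma:descent}
For each $\eta \in (0,1)$ there are $r_0 \geq 1$ and $\varepsilon_0>0$ with the following property. Let $0<\varepsilon \leq \varepsilon_0$, and let $V \subset D$ be irreducible with $\nu(V)>r_0$ and $\varepsilon(V) \leq \varepsilon$. Then there is an irreducible $W \subset D$ orthogonal to the scalars with $\nu(W) \leq 8\eta\,\nu(V)$ and $\varepsilon(W) \leq 8\varepsilon$.
\end{Lemma}
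\emph{Proof:}
Integrals are over $h \in H$, against normalized Haar measure. Let $s(h)$ be the squared Hilbert-Schmidt norm of $\Ad\,h-1$ on $\mathfrak{h}$. This function lies in $\cO(H)$ and vanishes at the identity. By the Peter-Weyl theorem we can choose $m \in \cO(H)$ with
$$m \geq 0, \qquad m(h)=m(h^{-1}), \qquad \int m=1, \qquad \int ms \leq \eta^2 .$$
Choose $r_0 \geq \max(1,\,4C_0\|m\|_{\infty},\,12C_0\eta^{-2})$ so large that $\int m\,\gamma_h(b)$ and $\int ms\,\gamma_h(b)$ lie in $D_{\leq r_0}$ for every $b \in D$.

Write $\nu=\nu(V)$. Let $x \in V$ be a unit highest weight vector for $H^0$, of weight $\lambda$, and put $x_h=\gamma_h(x)$. Consider
$$b_1=\int m\,x_hx_h^{\ast}, \qquad b_2=\int ms\,x_hx_h^{\ast}.$$
These lie in $D_{\leq r_0}$, with $\tau(b_1)=1$ and $\tau(b_2) \leq \eta^2$. The Leibniz rule and the Cauchy-Schwarz inequality give $\|\nabla(x_hx_h^{\ast})\|_1 \leq 2\varepsilon$, so $\|\nabla b_i\|_1 \leq 2\varepsilon$. Now $\|\nabla \cdot\|_1$ is a norm on the finite dimensional space $D_{\leq r_0}^{\circ}$, so it is equivalent there to the operator norm. Hence we can choose $\varepsilon_0$, independently of $V$, so that
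\begin{equation} \label{eqn:b1b2}
\tfrac12 \leq b_1 \leq 2, \qquad b_2 \leq 2\eta^2 .
\end{equation}
For $z \in D$, the invariance of $\tau$ and the symmetry of $m$ then give
\begin{equation} \label{eqn:z}
\int m\,\|x^{\ast}\gamma_h(z)\|_2^2=\int m\,\|z^{\ast}x_h\|_2^2=\tau(z^{\ast}b_1z) \leq 2\|z\|_2^2 .
\end{equation}

Put $y_h=x^{\ast}x_h$ and $y_h^{\circ}=y_h-\tau(y_h)$. We make three estimates.

First, $\int m\|y_h\|_2^2=\tau(x^{\ast}b_1x) \geq 1/2$. By Schur orthogonality and (\ref{eqn:C0}), $\int m|\tau(y_h)|^2 \leq \|m\|_{\infty}/\dim V \leq 1/4$. Thus
\begin{equation} \label{eqn:est1}
\int m\,\|y_h^{\circ}\|_2^2 \geq \tfrac14 .
\end{equation}

Second, $\nabla y_h=(\nabla x)^{\ast}(1 \otimes x_h)+\psi(x)^{\ast}\nabla x_h$. By equivariance the last term has the same norm as $\psi(x_{h^{-1}})^{\ast}\nabla x$. As in (\ref{eqn:z}), the bounds $1 \otimes b_1 \leq 2$ and $\psi(b_1) \leq 2$ show that each of the two terms has mean square at most $2\varepsilon^2$. So
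\begin{equation} \label{eqn:est2}
\int m\,\|\nabla y_h\|_2^2 \leq 8\varepsilon^2 .
\end{equation}

Third, write $D_Yx=i\lambda(Y)x+z(Y)$ with $z(Y)$ orthogonal to $x$, where $\lambda$ is extended by zero on the root spaces. Then $\sum_j \|z(Y_j)\|_2^2=\nu^2-|\lambda|^2 \leq C_0\nu$. With $Y'=\Ad(h^{-1})Y$ we have
$$D_Yy_h=i\big(\lambda(Y')-\lambda(Y)\big)y_h+z(Y)^{\ast}x_h+x^{\ast}\gamma_h(z(Y')).$$
Sum the squared norms over the basis $Y_j$. In the last term we may replace $Y_j'$ by $Y_j$, since $\Ad\,h$ is orthogonal. The first term contributes at most $\nu^2s(h)\|y_h\|_2^2$, and $\int ms\|y_h\|_2^2=\tau(x^{\ast}b_2x)$. By (\ref{eqn:b1b2}) and (\ref{eqn:z}),
\begin{equation} \label{eqn:est3}
\int m\,\langle \Delta y_h,y_h\rangle \leq 3\,(2\eta^2\nu^2+4C_0\nu) \leq 7\eta^2\nu^2 .
\end{equation}

The positive operator
$$\Omega=\frac{\Delta}{7\eta^2\nu^2}+\frac{2(1-\Theta)}{8\varepsilon^2}$$
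commutes with $H$ and kills the scalars. By (\ref{eqn:est2}) and (\ref{eqn:est3}), $\int m\langle \Omega y_h^{\circ},y_h^{\circ}\rangle \leq 2$. By (\ref{eqn:est1}), $\Omega$ has an eigenvalue at most 8 on $D_{\leq 2\nu}^{\circ}$. An irreducible subspace $W$ of this eigenspace has $\nu(W)^2 \leq 56\eta^2\nu^2$ and $\varepsilon(W)^2 \leq 64\varepsilon^2$.
\hfill $\Box$

\begin{Prop} \label{Prop:finite}
The algebra $A^Z$ is finite dimensional.
\end{Prop}
\emph{Proof:}
Suppose that some $D=p_aA^Z$ is infinite dimensional. Then $\nu$ is unbounded, so by (\ref{eqn:C0}) there are irreducible subspaces of arbitrarily large dimension $d$. Lemma \ref{Lemma:small} gives a subspace orthogonal to the scalars with $\nu \leq 2C_0d$ and $\varepsilon \leq d^{-1/10}$.

Apply Lemma \ref{Lemma:descent} repeatedly, with $8\eta=8^{-20}$, for as long as $\nu>r_0$. If an $l$-th step is needed then $8^{20(l-1)} \leq 2C_0d$. So at every stage
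$$\varepsilon \leq 8\,(2C_0d)^{1/20}\,d^{-1/10}.$$
This bound tends to zero as $d \to \infty$. For large $d$ it is below $\varepsilon_0$, so every step is allowed. We end with irreducible subspaces of $D_{\leq r_0}^{\circ}$ on which $\varepsilon$ is arbitrarily small. This is impossible, since $\nabla$ is injective on that finite dimensional space.
\hfill $\Box$

\subsection{Finiteness of supports}

We need an elementary remark. \emph{Let $\mathcal{X} \subset A$ be a bimodule over a finite dimensional $\ast$-subalgebra $K$, with $\mathcal{X}\mathcal{X}^{\ast}$ and $\mathcal{X}^{\ast}\mathcal{X}$ contained in $K$. Then $\mathcal{X}$ is finite dimensional.} Indeed, the span of $\mathcal{X}\mathcal{X}^{\ast}$ is an ideal of $K$, so it has a unit $\sum_j y_jz_j^{\ast}$ with $y_j,z_j \in \mathcal{X}$. Each $x \in \mathcal{X}$ then equals $\sum_j y_j(z_j^{\ast}x) \in \sum_j y_jK$.

\begin{Prop} \label{Prop:support}
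For a reduced triple, $A=\bigoplus_{g \in H} A(g)$, and $A(g)=0$ unless $g$ commutes with $H^0$.
\end{Prop}
\emph{Proof:}
By Proposition \ref{Prop:finite} and the remark, each weight space of $Z$ in $A$ is finite dimensional. It is preserved by the continuous functions on $H$ which are invariant under conjugation by $Z$. So its support is a finite union of $Z$-conjugacy classes. It is also preserved by $H^0$, which is connected. Hence for $g$ in its support, the $H^0$-conjugacy class of $g$ equals its $Z$-conjugacy class. It suffices to show that such a $g$ commutes with $Z$. Suppose that it does not.

Comparing the tangent spaces of the two classes shows that $\Ad\,g-1$ maps $\mathfrak{h}$ into the Lie algebra of $Z$. So $\Ad\,g$ is trivial on $[\mathfrak{h},\mathfrak{h}]$. If $[\mathfrak{h},\mathfrak{h}] \neq 0$ then, as $Z \neq 1$, it is conjugate to the upper left block $\mathfrak{su}(2)$. Its centralizer in $G$ is then the circle $Z$, which gives the contradiction $g \in Z$. Thus $H^0=Z$ is a torus of dimension one or two. Conjugation by $g$ is an automorphism $w \neq 1$ of $Z$. It is the inversion of a circle, or a reflection or a 3-cycle in the Weyl group. We exclude these in turn. \\

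\noindent
\emph{Case (1): $w$ has order two.}
The support of $A(gZ)$ contains the infinite $Z$-conjugacy class of $g$, so $A(gZ)$ is infinite dimensional. By the remark, so is the algebra $A(Z)$. Hence $Z$ acts non-trivially on $A(Z)$.

The weight spaces of $A(Z)$ have finite support, so $A(Z)=\bigoplus_{t \in N_0} \bC v_t$, where $N_0$ is a subgroup of $Z$ and $v_t \in A(t)$ is unitary. Let $\chi_t$ be the weight of $v_t$. The map $t \mapsto \chi_t$ is a non-zero $w$-equivariant homomorphism from $N_0$ to the torsion-free group $\widehat{Z}$. Taking $b=y=v_t$ in (\ref{eqn:comm}) gives $\chi_t(t)=1$.

Choose $t$ with $\chi_t \neq 0$. Replacing $t$ by $t\,w(t)$ or $t\,w(t)^{-1}$, whose product is $t^2$, we may assume that $w(t)=t^{\pm 1}$. Then $\chi_t$ lies in the $\pm 1$ eigenspace of $w$, which is one dimensional. So $\chi_t$ has finite kernel on the one dimensional group $\{t' \in Z : w(t')=t'^{\pm 1}\}$. This kernel contains $t$. Thus $t$ has finite order, and $\chi_t=0$, a contradiction. \\

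\noindent
\emph{Case (2): $w$ has order three.}
Here $Z$ is a maximal torus. Let $\Lambda$ be the weight lattice and $\Lambda_0$ the root lattice, so that $(w-1)\Lambda=\Lambda_0$. Since $u \in A(\zeta)$ is central, (\ref{eqn:comm}) shows that $\zeta$ acts trivially. So all weights of $A$ lie in $\Lambda_0$.

For $\mu \in \Lambda$, consider the function in $\cO(H)$ which sends $gt$ to $\mu(t)$ and vanishes off $gZ$. It acts isometrically on $A(gZ)$ and shifts weights by a fixed element of $(w-1)\Lambda$. Every element of $\Lambda_0$ occurs as such a shift. So there is a non-zero $Z$-invariant $x \in A(gZ)$.

By (\ref{eqn:comm2}), $x^{\ast}x=\gamma_g^{-1}(x)x^{\ast}$. Taking traces gives $\langle \gamma_g^{-1}x,x\rangle=\|x\|_2^2$, so $\gamma_g x=x$. If $H/Z=\mathbb{Z}_3$ then $x$ is $H$-invariant. Otherwise $H/Z=S_3$. In that case, for $h$ a lift of a reflection, $x+\gamma_h x$ is $H$-invariant, and it is non-zero because $\gamma_h x \in A(g^{-1}Z)$. Either way we have a non-zero invariant element supported off $Z$. This contradicts $A^H=\bC[u]$.
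\hfill $\Box$

\section{Classification of $A_2$-$C^{\ast}$-planar algebras}

\subsection{Crossed modules}

Let $\bT$ be the circle group.

\begin{Def} \label{Def:crossed}
A \textbf{crossed triple} $(H,E,u)$ consists of a closed subgroup $H \subset SU(3)$, a group $E$ containing $\bT$ as a central subgroup of countable index, a homomorphism $\partial:E \to H$ with kernel $\bT$, an action of $H$ on $E$ by automorphisms fixing $\bT$ pointwise, and an element $u \in E$. We require:
\begin{itemize}
\item[$(i)$] $\partial(h \cdot v)=h\,\partial(v)\,h^{-1}$ and $\partial(v) \cdot v'=vv'v^{-1}$ for $h \in H$ and $v,v' \in E$;
\item[$(ii)$] the action is continuous when $\bT$ is taken to be open in $E$;
\item[$(iii)$] $u$ is fixed by $H$, $u^3=1$ and $\partial u=\zeta$;
\item[$(iv)$] if $\partial v \notin \Gamma$, then $h \cdot v=zv$ for some $h \in H$ and some $z \in \bT$ with $z \neq 1$.
\end{itemize}
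Two crossed triples are \textbf{conjugate} if conjugation by an element of $SU(3)$ takes $H$ to $H'$, and there is an isomorphism $E \to E'$ which fixes $\bT$ and is compatible with this conjugation, the maps $\partial$, the actions and the elements $u$.
\end{Def}

Condition $(i)$ says that $\partial$ is a crossed module. Let $A_E$ be the group algebra of $E$ with $\bT$ identified with the unit scalars. It is a twisted group algebra of the normal subgroup $\partial E$ of $H$. Put
$$\varphi_V(v)=\pi(\partial v) \otimes v \qquad (v \in E).$$
These maps are equivariant $\ast$-homomorphisms satisfying (\ref{eqn:bc}), by $(i)$. By $(ii)$, the $H$-conjugacy classes in $\partial E$ are finite, and every element of $A_E$ is $H$-finite. The class of $\partial v$ supports a non-zero invariant element exactly when the centralizer of $\partial v$ fixes $v$. So, given $(iii)$, condition $(iv)$ is equivalent to $A_E^H=\bC[u]$. In that case the reduced $C^{\ast}$-completion has finite multiplicities, and its $H$-finite elements are exactly $A_E$.

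Thus $(H,A_E,u)$ is a reduced triple. We write $P(H,E,u)$ for the corresponding $A_2$-$C^{\ast}$-planar algebra. Its spaces are
$$P(H,E,u)_{\sigma}^a=\big(\Hom(X_{\sigma},\bC) \otimes p_aA_E\big)^H .$$

We can now state the main result. The graph of a planar algebra means the fusion graph of $X$ on the simple objects of $\one_0 \otimes \cM$.

\begin{Thm} \label{thm:main}
The $A_2$-$C^{\ast}$-planar algebras of index at most nine, and the flat ones of any index, are as follows.
\begin{itemize}
\item[$(i)$] Below index nine, $\delta=2\cos(\pi/n)$ for an integer $n \geq 4$. For each $n$, a complete list without repetition is:
\begin{itemize}
\item[$\bullet$] $P^+(\one)$, with graph $\mathcal{A}^{(n)}$;
\item[$\bullet$] $P^+(Q_D)$, with graph $\mathcal{D}^{(n)}$, if $3 \mid n$;
\item[$\bullet$] $P^+(Q_E)$ and $P^-(Q_E)$, both with graph $\mathcal{E}^{(8)}$, $\mathcal{E}_1^{(12)}$, $\mathcal{E}^{(24)}$, if $n=8,12,24$ respectively.
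\end{itemize}
All are flat except the three algebras $P^-(Q_E)$.
\item[$(ii)$] At index nine, $(H,E,u) \mapsto P(H,E,u)$ is a bijection from conjugacy classes of crossed triples to isomorphism classes of $A_2$-$C^{\ast}$-planar algebras. The algebra $P(H,E,u)$ is flat if and only if $\partial E=\Gamma$, and it is then the algebra of $H$-invariant tensors. So the flat algebras correspond bijectively to the conjugacy classes of closed subgroups of $PSU(3)$.
\item[$(iii)$] At each index greater than nine the only flat algebra is $PTL$.
\end{itemize}
\end{Thm}
\emph{Proof:}
Part $(i)$ is Proposition \ref{Prop:below} together with Theorem \ref{thm:Gannon}. The graphs are the fusion graphs of the categories $\cC_Q$, computed in \cite{Xu,BE}. Part $(iii)$ is Proposition \ref{Prop:above}, since $PTL$ has no labelled discs and so is flat.

For $(ii)$, Lemmas \ref{Lemma:dictionary} and \ref{Lemma:reduced} identify the isomorphism classes with conjugacy classes of reduced triples $(H,A,u)$. Given such a triple, let $E$ be the group of unitaries which lie in some $A(g)$, and put $\partial v=g$ for $v \in A(g)$. Each non-zero $A(g)$ is spanned by a unitary, so Proposition \ref{Prop:support} gives $A=A_E$. The kernel of $\partial$ is $\bT$ because $A(1)=\bC$, and the image is countable because $A$ has countable dimension. The two identities in Definition \ref{Def:crossed}$(i)$ are the equivariance of the grading and (\ref{eqn:comm}). Continuity holds because $H^0$ centralizes $\partial E$ and $H$ acts continuously on $A$. The other two conditions follow from $A^H=\bC[u]$. The constructions $A \mapsto E$ and $E \mapsto A_E$ are mutually inverse and respect conjugacy.

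When $\delta=2$ the braiding is the flip. By Theorem \ref{thm:NY}, condition (\ref{eqn:flat}) therefore says that $\varphi_X(A) \subset 1 \otimes A$. This holds if and only if every $\partial v$ is a scalar matrix. In that case $E=\bT \times \langle u \rangle$ and $p_aA_E=\bC$, and the triple is determined by the subgroup $H \supset \Gamma$.
\hfill $\Box$

The algebras constructed in \cite[Theorem 6.4]{EP} are flat and have index less than nine, so each is one of the $P^+(Q)$. In particular a three-colourable $\mathcal{ADE}$ graph can carry a flat connection only if it appears in part $(i)$. This agrees with the expectations in \cite[Section 6]{EP} and with the criterion of \cite{Ka}.

\subsection{Non-flat algebras at and above index nine}

Below index nine flatness fails only for three algebras, and in those strings can be pulled under discs instead. At index nine it fails far more often.

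\begin{Cor}
There is a continuum of pairwise non-isomorphic, non-flat $A_2$-$C^{\ast}$-planar algebras of index nine with $\dim P_{\sigma}^a=3^{|\sigma|}$ for all $\sigma$ and $a$.
\end{Cor}
\emph{Proof:}
Let $H$ be the diagonal torus, let $\wedge$ be the determinant form on its weight lattice $\Lambda$, and let $\vartheta$ be irrational. Let $E$ be generated by $\bT$, a central element $u$ of order three, and elements $v_{\lambda}$ for $\lambda$ in the root lattice $\Lambda_0$, with
$$v_{\lambda}v_{\mu}=e^{\pi i\vartheta\,\lambda \wedge \mu}\,v_{\lambda+\mu}.$$
Let $H$ fix $u$ and act on $v_{\lambda}$ by the character $\lambda$. Put $\partial u=\zeta$, and define $\partial v_{\lambda} \in H$ by $\mu(\partial v_{\lambda})=e^{2\pi i\vartheta\,\lambda \wedge \mu}$ for $\mu \in \Lambda$. Since $\vartheta$ is irrational, $\partial v_{\lambda} \notin \Gamma$ for $\lambda \neq 0$. So $(H,E,u)$ is a crossed triple, and its planar algebra is not flat.

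Each weight in $\Lambda_0$ occurs once in $p_aA_E$, and all weights of $X_{\sigma}$ lie in $\Lambda_0$. This gives the dimensions. The set of eigenvalues of the elements of $\partial E$ is a countable conjugacy invariant which contains $e^{2\pi i\vartheta}$. So each isomorphism class occurs for only countably many $\vartheta$.
\hfill $\Box$

Flatness cannot be dropped from Theorem \ref{thm:main}$(iii)$. For $\delta>2$, take $P_{\sigma}^a$ to be the weight zero subspace of the representation $X_{\sigma}$ of $SU_q(3)$, with webs acting by intertwiners. This is an $A_2$-$C^{\ast}$-planar algebra with $\dim P_{+-}^a=3$, so it is not $PTL$. The classification of the non-flat algebras above index nine is not addressed here.

\end{document}
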